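\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ldis}{ldis}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mtheorem}[thm]{Main Theorem}
\newtheorem{mainp}[thm]{Main Proposition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{adden}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warn}[thm]{Caution}
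\newtheorem{constr}[thm]{Construction}

\title{Gaps of mld's vs thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkar and Shokurov derived the ascending chain condition (acc) for $a$-lc
thresholds from the acc for minimal log discrepancies (mld's) of pairs with
multiplicities in arbitrary dcc sets. We replace this hypothesis by one which is
necessary as well as sufficient. For any $a>0$, the acc for $a$-lc thresholds holds
in all dimensions if and only if, for each dimension and each \emph{finite} set of
multiplicities, the mld's miss some interval $(a-\ep,a)$. It follows that the acc
conjecture for mld's is equivalent to its case of finite sets of multiplicities,
and that the acc for canonical thresholds alone is equivalent to the acc for mld's
in $[0,1]$. For dcc sets with rational closure, the acc conjecture for mld's reduces
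to canonical varieties without boundary. The existence of the gaps is not proved
here.
\end{abstract}

\tableofcontents

\section{Introduction}

The main theorem of Birkar and Shokurov \cite{BS} draws four conclusions from the
Log Minimal Model Program (LMMP), the boundedness of canonical Mori--Fano
varieties, and the ascending chain condition (ACC) for minimal log discrepancies
(mld's). Two of the conclusions are now theorems: ACC for log canonical (lc)
thresholds \cite{HMX} and the existence of flips \cite{BCHM}. The boundedness
hypothesis was proved by Birkar \cite{BAB}. The LMMP hypothesis follows from ACC
for mld's, by Shokurov's criterion \cite{Sh} and the lower semicontinuity of mld's
recently obtained by Landi \cite{La}. So one hypothesis is left, namely ACC for
mld's. Two conclusions still depend on it: ACC for $a$-lc thresholds with $a>0$,
and termination for effective pairs. (For recent unconditional cases of
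termination see \cite{Ha}, \cite{OA}.) In this paper we determine exactly how much
of the hypothesis is needed for the thresholds.

\begin{defn}
For $\Gamma\subseteq[0,1]$, let $\cM_d(\Gamma)$ be the set of numbers
$\mld(P,X,B)$, where $(X,B)$ is an lc pair of dimension $d$, $B\in\Gamma$, and
$P\in X$ is a point of positive codimension, not necessarily closed.
\end{defn}

\begin{conj}[ACC for mld's]\label{c-mld}
If $\Gamma$ satisfies the descending chain condition (dcc), then $\cM_d(\Gamma)$
satisfies the acc.
\end{conj}

By \emph{ACC for mld's in $[0,a]$} we mean the same statement for
$\cM_d(\Gamma)\cap[0,a]$.

\begin{defn}
Let $a\ge0$. A pair $(X,B)$ is \emph{$a$-lc at $P$} if $\mld(P,X,B)\ge a$. It is
\emph{$a$-lc in codimension $\ge2$} if this holds at all points of codimension
$\ge2$. If $(X,B)$ is $a$-lc in one of these senses and $M\ge0$ is $\R$-Cartier,
the corresponding \emph{$a$-lc threshold} of $M$ is the supremum of those $t\ge0$
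for which $(X,B+tM)$ is $a$-lc in the same sense. The $1$-lc threshold in
codimension $\ge2$ is the \emph{canonical threshold}.
\end{defn}

\begin{conj}[ACC for $a$-lc thresholds]\label{c-th}
Fix $d\ge2$, $a\ge0$, and dcc sets $\Gamma\subseteq[0,1]$, $S\subset\R_{\ge0}$.
The $a$-lc thresholds with $\dim X=d$, $B\in\Gamma$ and $M\in S$ satisfy the acc.
\end{conj}

This conjecture has two versions: at a point, and in codimension $\ge2$. By
\cite{BS} and \cite{HMX}, Conjecture~\ref{c-mld} implies both. In the other
direction, Kawakita \cite{K18} proved that the two conjectures are equivalent on a
fixed klt germ. J.~Liu \cite{Liu} proved that Conjecture~\ref{c-th} for
\emph{all} $a<1$ is equivalent to the statement that no point of $[0,1)$ is a limit
from below of mld's with dcc multiplicities. For classes of singularities where
the conjectures are known, see \cite{HLS}, \cite{HLQ}, \cite{K23}, \cite{CL}.

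The hypothesis on mld's in all these implications allows an infinite set of
multiplicities, since the thresholds themselves become multiplicities. This has
been a serious distinction. On a fixed germ, the mld's with multiplicities in a
finite set form a finite set \cite{K14}, whereas the dcc case for smooth threefolds
was settled only in \cite{K23}. Our hypothesis concerns finite sets only, and a
single value of the mld.

\begin{conj}[Gap below $a$]\label{c-gap}
Fix $a>0$ and $d$. For every \emph{finite} set $\Gamma_f\subset[0,1]$ there is
$\ep>0$ such that
\[
\cM_d(\Gamma_f)\cap(a-\ep,a)=\emptyset .
\]
\end{conj}

No uniformity of $\ep$ in $\Gamma_f$ is required.

\begin{mtheorem}\label{main}
Let $a>0$ be a real number. The gap below $a$ in dimension $d+2$ implies:

{\rm(i)} ACC for $a$-lc thresholds in dimension $\le d$, in both versions; and

{\rm(ii)} for every dcc set $\Gamma\subseteq[0,1]$, there is $\ep>0$ with
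$\cM_d(\Gamma)\cap(a-\ep,a)=\emptyset$.

\noindent Moreover, the following statements, each taken in all dimensions, are
equivalent:

{\rm(a)} the gap below $a$;

{\rm(b)} ACC for mld's in $[0,a]$;

{\rm(c)} ACC for $a'$-lc thresholds, in both versions, for every $a'\in[0,a]$;

{\rm(d)} ACC for $a$-lc thresholds at a point;

\noindent and, if $a\le1$,

{\rm(e)} ACC for $a$-lc thresholds in codimension $\ge2$.
\end{mtheorem}

For rational multiplicities the boundary can be removed from the hypothesis
altogether.

\begin{adden}\label{add}
Suppose that, in each dimension, $a+1$ is not a limit from below of the numbers
$\mld(P,X,0)$ with $X$ canonical and $\Q$-factorial. Then {\rm(ii)} holds for all
$d$ and all dcc sets $\Gamma$ whose closure is contained in $\Q$.
\end{adden}

Both statements are proved in Section~5.

\begin{cor}
ACC for canonical thresholds in all dimensions is equivalent to ACC for mld's in
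$[0,1]$ in all dimensions. It implies ACC for $a$-lc thresholds for every
$a\le1$.
\end{cor}

\begin{proof}
Take $a=1$ in (b), (c) and (e).
\end{proof}

\begin{cor}
Conjecture~\ref{c-mld} for finite sets $\Gamma$ in dimension $d+2$ implies
Conjectures~\ref{c-mld} and~\ref{c-th} in dimension $d$. Conjecture~\ref{c-mld} for
$\Q$-factorial canonical varieties with $B=0$, in all dimensions, implies
Conjecture~\ref{c-mld} for all dcc sets with rational closure.
\end{cor}

\begin{proof}
Since $\cM_d(\Gamma)\subseteq[0,d]$ by \cite[Corollary~1.4]{La}, a strictly
increasing sequence in $\cM_d(\Gamma)$ has a finite limit $a>0$. Apply
Theorem~\ref{main}(ii), respectively Addendum~\ref{add}, to this $a$. For the
thresholds apply Theorem~\ref{main}(i), or \cite{HMX} when $a=0$.
\end{proof}

\begin{cor}
The gaps below the integers $1,\dots,d$ in dimension $d+3$ imply:

{\rm(i)} ACC for mld's, and ACC for $a$-lc thresholds for all $a\ge0$, in
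dimension $\le d$;

{\rm(ii)} termination of log flips in dimension $\le d$; and

{\rm(iii)} termination of log flips in dimension $d+1$ for effective pairs.
\end{cor}

\begin{proof}
As above, a strictly increasing sequence in $\cM_d(\Gamma)$ has a limit
$a\in(0,d]$. By Example~\ref{product}, adding $\lceil a\rceil-a$ to its terms gives
a sequence in $\cM_{d+1}(\Gamma')$ for a dcc set $\Gamma'$. This contradicts
Theorem~\ref{main}(ii) for the integer $\lceil a\rceil$. The statement on
thresholds follows from Proposition~\ref{thresholds} and \cite{HMX}. ACC and lower
semicontinuity of mld's imply termination \cite{Sh}, and lower semicontinuity is
\cite[Theorem~1.1]{La}. This gives (ii). Finally, the LMMP in dimension $d$ and ACC
for lc thresholds in dimension $d+1$ imply (iii) by \cite{B07}.
\end{proof}

\begin{rem}
One would like to have Conjecture~\ref{c-th} with no hypothesis. We do not prove
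this, because we do not prove Conjecture~\ref{c-gap}. The Main Theorem shows that
the two problems are the same. Its proof, and that of the Addendum, do not use
\cite{La}.
\end{rem}

The idea is as follows. Lowering the multiplicities of $B$ by $1/m$ can be imitated
on a pair of dimension $d+2$ whose multiplicities do not depend on $m$: the number
$m$ is stored in a transversal $A_{m-1}$ singularity. By concavity, the mld's for
$m$ and $m+1$ are close when $m$ is large. So, as $m\to\infty$, they cannot cross a
gap.

\subsection*{Notation and terminology}

The base field is algebraically closed of characteristic $0$. We follow \cite{KM},
except that $a(E,X,B)$ denotes the \emph{log} discrepancy. We write $B\in\Gamma$ if
the nonzero multiplicities of $B$ belong to $\Gamma$.

A \emph{valuation over $X$} is a valuation $v=q\ord_E$, where $E$ is a prime divisor
over $X$ and $q\ge0$ is an integer. The trivial valuation $v=0$ is allowed. We put
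$a(v,X,B)=q\,a(E,X,B)$. For an $\R$-Cartier divisor $D$, the number $v(D)$ is $q$
times the multiplicity of $E$ in the pull-back of $D$. Directly from the
definition,
\begin{equation}\label{congruence}
a(v,X,B)+v(K_X+B)\in\Z .
\end{equation}
For a closed subset $\emptyset\ne W\subsetneq X$, let $\mld(W,X,B)$ be the infimum
of $a(v,X,B)$ over the valuations with centre in $W$. We use three standard facts.

\smallskip
(N1) Let $g\colon Y\to X$ be a log resolution. Let $\Sigma=\sum F$ be a reduced
simple normal crossing (snc) divisor containing the exceptional locus and
$g^{-1}(\Supp B)$, such that $g^{-1}(W)$ is a union of its components. Then
\[
a(v,X,B)=a(v,Y,\Sigma)+\sum_F a(F,X,B)\,v(F),\qquad a(v,Y,\Sigma)\ge0 .
\]
So $(X,B)$ is lc if all $a(F,X,B)\ge0$, and then $\mld(W,X,B)$ is the minimum of
$a(F,X,B)$ over $F\subseteq g^{-1}(W)$. When $B$ moves along a segment of lc
boundaries, $\mld(W,X,B)$ is therefore a minimum of finitely many affine functions.
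The same holds for the mld at a point, and for $\ldis(X,B)$, the least mld at a
point of codimension $\ge2$ (cf.\ \cite[2.31--2.32]{KM}).

\smallskip
(N2) The set $\cM_d(\Gamma)$ is also the set of all $\mld(W,X,B)$ with $(X,B)$ lc,
$\dim X=d$ and $B\in\Gamma$. Given $P$, take $W=\overline{\{P\}}$ and shrink $X$.
Given $W$, take the generic point of the centre of a divisor computing
$\mld(W,X,B)$. Products with $\A^1$ show that
$\cM_d(\Gamma)\subseteq\cM_{d+1}(\Gamma)$.

\smallskip
(N3) Every element of $\cM_d(\Gamma)$ equals $\mld(W,X,B)$ for a $\Q$-factorial dlt
pair of dimension $d$ with $B\in\Gamma\cup\{1\}$, where $W$ is the common zero set
of finitely many nonzero regular functions on $X$. To see this, start from an affine
pair and pull back to a crepant $\Q$-factorial dlt model \cite[1.34--1.36]{Ko13}.
If the original pair is klt, this model is small.

\section{Gaps for finite sets and for dcc sets}

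The geometric input for this section is the next statement, which is proved in
Section~3.

\begin{prop}[Lowering the boundary]\label{lowering}
Let $(X,B)$ be a $\Q$-factorial lc pair of dimension $d$ with $B\in\Gamma_0$, and
let $D=\Supp B$ be the reduced support. Let $c\in(0,1]$ be at most every positive
element of $\Gamma_0$, and put
\[
\Gamma_f=\{b-c\mid b\in\Gamma_0,\ b>0\}\cup\{c,1\}.
\]
Then, for every closed $\emptyset\neq W\subsetneq X$ and every integer $m\ge1/c$,
\[
\mld\big(W,X,B-\tfrac1mD\big)\in\cM_{d+2}(\Gamma_f).
\]
\end{prop}

It leads to an approximation property similar to the Main Proposition of
\cite{BS}, but with only one finite set in the hypothesis.

\begin{mainp}\label{mainprop}
Let $\Gamma_0\subset[0,1]$ be finite, let $c$ be the least positive element of
$\Gamma_0\cup\{1\}$, and let $\Gamma_f$ be as above. Suppose that $a,\ep>0$ satisfy
\[
\cM_{d+2}(\Gamma_f)\cap(a-\ep,a)=\emptyset .
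\]
Fix an integer $m_0>\max\{1/c,\,1/\ep,\,a/\ep\}$ and put $\tau=1/m_0$. Then, for
every $\Q$-factorial lc pair $(X,B)$ of dimension $d$ with $B\in\Gamma_0$ and
$D=\Supp B$, and every $W$,
\[
\mld(W,X,B-\tau D)\ge a-\tau\quad\Longrightarrow\quad\mld(W,X,B)\ge a .
\]
\end{mainp}

\begin{proof}
For $s\in[0,c]$ put $g(s)=\mld(W,X,B-sD)$. By (N1), the function $g$ is continuous,
concave and nonnegative. By Proposition~\ref{lowering}, for every $m\ge m_0$,
\begin{equation}\label{jump}
g(1/m)>a-\ep\quad\Longrightarrow\quad g(1/m)\ge a .
\end{equation}
Since $\tau<\ep$, we get $g(1/m_0)\ge a$. Suppose that $g(1/m)\ge a$ for some
$m\ge m_0$. Concavity gives
\[
g\Big(\frac1{m+1}\Big)\ge\frac m{m+1}\,g\Big(\frac1m\Big)+\frac1{m+1}\,g(0)
\ge a-\frac a{m+1}>a-\ep ,
\]
and so $g(1/(m+1))\ge a$ by \eqref{jump}. By induction $g(1/m)\ge a$ for all
$m\ge m_0$. Hence $g(0)\ge a$.
\end{proof}

We will use ACC for lc thresholds \cite[Theorem~1.1]{HMX} in the following form.

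\smallskip
(LC) \emph{Let $(X_i,B_i)$ be lc pairs of a fixed dimension and let $M_i\ge0$ be
$\R$-Cartier divisors, with the multiplicities of all $B_i$ and $M_i$ in a dcc set.
If $(X_i,B_i+t_iM_i)$ is lc and $t_i\to t$, then $(X_i,B_i+tM_i)$ is lc for
$i\gg0$.}

\smallskip\noindent
Indeed, otherwise infinitely many of the lc thresholds would lie in $[t_i,t)$, and
they would contain a strictly increasing sequence.

\begin{thm}\label{dcc}
Let $\Gamma\subseteq[0,1]$ be a dcc set, and suppose that $a$ is a limit from below
of $\cM_d(\Gamma)$. Then $a$ is a limit from below of $\cM_{d+2}(\Gamma_f)$ for some
finite set $\Gamma_f\subset[0,1]$. If the closure of $\Gamma$ lies in $\Q$, then we
can take $\Gamma_f\subset\Q$.
\end{thm}

\begin{proof}
Take $a_i=\mld(W_i,X_i,B_i)<a$ with $a_i\to a$. By (N3), we can assume that $X_i$ is
$\Q$-factorial and $B_i\in\Gamma\cup\{1\}$.

Step 1. \emph{We can assume that $B_i=\sum_{j=1}^nb_{i,j}D_{i,j}$, where $n$ is
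fixed, the $D_{i,j}$ are distinct prime divisors, and each sequence $(b_{i,j})_i$ is
positive and nondecreasing.} Let $P_i$ be the generic point of the centre of a
divisor computing $a_i$. Remove from $X_i$ the components of $B_i$ which do not
contain $P_i$. This does not change $a_i$. The sum of the multiplicities of $B_i$ is
now at most $d$ by \cite[18.22]{K+}. The positive elements of $\Gamma$ are bounded
away from zero, so the number of components is bounded. It remains to pass to a
subsequence, using the dcc.

Put $b_j=\lim_ib_{i,j}$, $\overline B_i=\sum_jb_jD_{i,j}$ and $D_i=\sum_jD_{i,j}$.

Step 2. \emph{The pair $(X_i,\overline B_i)$ is lc for $i\gg0$.} Raise the
multiplicities to their limits one at a time. At the $j$th stage apply (LC) with
$M_i=D_{i,j}$ and $t_i=b_{i,j}$, taking the other components as the boundary.

Step 3. Let $\Gamma_0=\{b_1,\dots,b_n\}$, and define $\Gamma_f$ as in
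Proposition~\ref{mainprop}. This set is rational if the closure of $\Gamma$ is.
Suppose that $a$ is not a limit from below of $\cM_{d+2}(\Gamma_f)$, and let $\tau$
be given by that proposition. For $i\gg0$ we have $\overline B_i-\tau D_i\le B_i$,
and hence
\[
\mld(W_i,X_i,\overline B_i-\tau D_i)\ge a_i\ge a-\tau .
\]
Therefore $\mld(W_i,X_i,\overline B_i)\ge a$. But $\overline B_i\ge B_i$, so this mld
is at most $a_i<a$, a contradiction.
\end{proof}

The passage to thresholds is the interpolation argument of \cite[Section~2]{BS}. We
repeat it to show that only the value $a$ is involved.

\begin{prop}\label{thresholds}
Let $a>0$ and $d\ge2$. Suppose that $a$ is not a limit from below of $\cM_d(\Gamma)$
for any dcc set $\Gamma$. Then ACC for $a$-lc thresholds holds in dimension $d$, in
both versions.
\end{prop}

\begin{proof}
Suppose that $t_1<t_2<\cdots$ are the $a$-lc thresholds of divisors $M_i\in S$ with
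respect to pairs $(X_i,B_i)$, $B_i\in\Gamma$. According to the version, let $h_i(s)$
denote $\mld(P_i,X_i,B_i+sM_i)$ or $\ldis(X_i,B_i+sM_i)$. The pair
$(X_i,B_i+t_iM_i)$ is lc, after shrinking $X_i$ around $P_i$ in the first version.
Since $t_i$ is finite, $M_i\ne0$. The positive elements of $S$ are bounded away from
zero, so the $t_i$ have a finite limit $t$.

By (LC), we can assume that each $(X_i,B_i+tM_i)$ is lc. Then $h_i$ is continuous on
$[0,t]$ by (N1). It is $\ge a$ on $[0,t_i]$ and $<a$ on $(t_i,t]$. Choose
$s_i\in(t_i,t_{i+1})$ with $a-1/i<h_i(s_i)<a$. The sequence $s_i$ is increasing, so
the multiplicities of all the boundaries $B_i+s_iM_i$ form a dcc set $\Gamma'$. The
numbers $h_i(s_i)\in\cM_d(\Gamma')$ tend to $a$ from below, a contradiction.
\end{proof}

\section{Toric bundles}

All our auxiliary pairs come from one construction. The varieties are a simple case
of those of Altmann and Hausen \cite{AH}, and are closely related to Koll\'ar's
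Seifert bundles \cite[9.3]{Ko13}. Their invariant divisors and discrepancies are
known (cf.\ \cite{PS}, \cite{LS}); we prove what we need.

\begin{constr}[Toric bundle]\label{bundle}
Let $X$ be a normal $\Q$-factorial variety with function field $K$. Let $N=\Z^r$,
with dual lattice $N^*$ and torus $T$. Let $\sigma\subset\R^r$ be the cone spanned
by linearly independent primitive vectors $\rho_1,\dots,\rho_r\in N$. Let
$L=(L_1,\dots,L_r)$ be a vector of $\Q$-divisors on $X$. Put
\[
\pi\colon X'=X(\sigma,L)=\Spec_X\bigoplus_{u\in\sigma^\vee\cap N^*}
\mathcal O_X\big(\lfloor-\langle u,L\rangle\rfloor\big)\chi^u\longrightarrow X .
\]
For a prime divisor $E\subset X$, let $q_E$ be the least positive integer with
$q_E\ord_E(L)\in N$. Then the following hold.

(1) $X'$ is a normal $\Q$-factorial variety of dimension $\dim X+r$, with an action
of $T$.

(2) The $T$-invariant valuations over $X'$ correspond to the pairs $w=(v,\nu)$, where
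$v$ is a valuation over $X$ and $\nu\in\sigma\cap(v(L)+N)$, by the rule
\[
w\Big(\sum f_u\chi^u\Big)=\min_u\big\{v(f_u)+\langle u,\nu-v(L)\rangle\big\},
\qquad f_u\in K .
\]

(3) The invariant prime divisors on $X'$ are $Z_j=(0,\rho_j)$, $1\le j\le r$, and
$\widetilde E=(q_E\ord_E,0)$ for the prime divisors $E\subset X$. We have
\[
\dv\chi^u=\sum_j\langle u,\rho_j\rangle Z_j-\pi^*\langle u,L\rangle,
\qquad \nu=\sum_jw(Z_j)\rho_j .
\]
In particular, if $v\ne0$ and $\nu\ne0$, then the centre of $(v,\nu)$ has codimension
$\ge2$.

(4) Let $B=\sum b_EE$ be an $\R$-divisor on $X$ and let $\psi$ be a linear form on
$\R^r$. Put
\[
B^\psi=\sum_E\big(1-q_E(1-b_E)\big)\widetilde E+\sum_j\big(1-\psi(\rho_j)\big)Z_j .
\]
Then
\[
a\big((v,\nu),X',B^\psi\big)=a(v,X,B)+\psi(\nu).
\]
If $L$ is integral, the first sum in $B^\psi$ is $\pi^*B$, and it has the same
multiplicities as $B$.
\end{constr}

\begin{proof}[Proof of the statements in Construction~\ref{bundle}]
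The algebra defining $X'$ is cut out in $K[N^*]$ by the nonnegativity of the
valuations listed in (3). So it is integrally closed. Locally on $X$, choose $l>0$
such that all $lL_j$ are principal. The part of the algebra with $u\in lN^*$ is
isomorphic to $\mathcal O_X[\sigma^\vee\cap lN^*]$. Each coset of $lN^*$ contributes
a finite module over this part. Thus, locally on $X$, the variety $X'$ is finite and
equivariant over $X\times U_\sigma$, where $U_\sigma$ is the affine toric variety of
$\sigma$.

The homogeneous components of an element of $K[N^*]$ are linear combinations of its
$T$-translates. Hence an invariant valuation $w$ takes on a sum the least of its
values on the components. So $w$ is given by the rule in (2) for some
$\nu\in v(L)+N$, where $v=w|_K$ is again a multiple of a divisorial valuation or is
trivial. We have
\[
w(f\chi^u)=v\big(\dv f-\langle u,L\rangle\big)+\langle u,\nu\rangle .
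\]
For a local section $f\chi^u$ of our algebra the first summand is nonnegative, and it
vanishes for the local generators with $u\in lN^*$. So $w$ has a centre on $X'$ if and
only if $\nu\in\sigma$.

Conversely, let $v=q\ord_E$, and let $x$ be an equation of $E$ on a smooth model $U$,
near the generic point of $E$. The valuation given by the rule in (2) is monomial in
$x$ and the characters, with integral weights. So it is a multiple of a toroidal
divisorial valuation over $U\times\overline T$, where $\overline T$ is a toric
compactification of $T$. This proves (2).

The invariant prime divisors on $X'$ are those lying over $E\times U_\sigma$, or over
the product of $X$ with an invariant divisor of $U_\sigma$. In the first case $v$ is
a multiple of $\ord_E$ and $\nu=0$. In the second case $v=0$ and $\nu$ lies on a ray
of $\sigma$. The condition that the value group be $\Z$ gives the list in (3). The
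formula for $\dv\chi^u$ follows. It shows that the $Z_j$ are $\Q$-Cartier, and so are
the $\widetilde E=\pi^*E/q_E$. Since $K[N^*]$ is factorial, every divisor on $X'$ is
linearly equivalent to an invariant one. Hence $X'$ is $\Q$-factorial. Applying $w$ to
$\dv\chi^u$ gives $\nu=\sum w(Z_j)\rho_j$. This proves (1) and (3).

For (4), take a rational top form $\omega$ on $X$, and let $\Omega$ be its product with
an invariant volume form on $T$. Put $K_X=\dv\omega$ and $K_{X'}=\dv\Omega$. Define the
log order of a top form $\eta$ at $q\ord_F$ to be $q(1+\ord_F\eta)$. On $U$ we can write
$\omega=x^{1+\ord_E\omega}\omega_0$, where $\omega_0$ generates the sheaf of top forms
with a log pole along $E$. The product of $\omega_0$ with the invariant volume form has
a simple pole along every toroidal divisor. So the log order of $\Omega$ at $(v,\nu)$
equals the log order of $\omega$ at $v$. Applying this to the divisors in (3), we get
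\[
K_{X'}+B^\psi=\pi^*(K_X+B)-\sum_j\psi(\rho_j)Z_j .
\]
Finally, $a(w,X',B^\psi)$ is the log order of $\Omega$ at $w$ minus
$w(K_{X'}+B^\psi)$. By (3), this is $a(v,X,B)+\psi(\nu)$.
\end{proof}

We also need boundaries which are not invariant. By an \emph{invariant system} on $X'$
we mean a linear system without fixed components, spanned by finitely many effective
divisors of the form $A+\dv(f\chi^u)$, where $A$ is a fixed invariant integral divisor
and $f\in K^*$. For such a system $\cL$, let $w(\cL)$ be the least value of $w$ on the
spanning divisors.

\begin{lem}[General members]\label{general}
In Construction~\ref{bundle}, suppose that $B^\psi\ge0$. Let $\cL_1,\dots,\cL_s$ be
invariant systems, not necessarily distinct, and let $\emptyset\neq W'\subsetneq X'$ be
an invariant closed subset. Let $G_j\in\cL_j$ be general members. They are reduced, and
have no components in common with each other or with $B^\psi$. For any
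$c_1,\dots,c_s\in[0,1]$, put
\[
\Delta=B^\psi+\sum_jc_jG_j,\qquad
\varphi(w)=a(v,X,B)+\psi(\nu)-\sum_jc_j\,w(\cL_j),
\]
where $w=(v,\nu)$. Suppose that $\varphi\ge0$ on all invariant valuations. Then:

{\rm(1)} $(X',\Delta)$ is lc, and it is klt if all $c_j<1$ and $\varphi(w)>0$ for
$w\ne0$;

{\rm(2)} $\mld(W',X',\Delta)$ is the minimum of $\varphi(w)$ over the invariant $w$ with
centre in $W'$;

{\rm(3)} if $\alpha\le1$, $\varphi(w)\ge\alpha$ for all invariant $w\ne0$, and
$c_j+c_{j'}\le1$ for $j\ne j'$, then $\ldis(X',\Delta)\ge\alpha$.
\end{lem}

\begin{proof}
Take a $T$-equivariant resolution $g\colon Y\to X'$ on which the moving parts of the
$\cL_j$ are free. We can arrange that an invariant snc divisor $\Sigma$ contains the
exceptional locus and the preimages of $\Supp B^\psi$ and of the spanning divisors, and
that $g^{-1}(W')$ is a union of components of $\Sigma$. Each component $F$ of $\Sigma$
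is invariant, since $T$ is connected.

By Bertini's theorem, the strict transforms of the $G_j$ together with $\Sigma$ form a
reduced snc divisor, and $\ord_F(G_j)=\ord_F(\cL_j)$. Therefore
$a(F,X',\Delta)=\varphi(\ord_F)$. Moreover, $a(w,X',\Delta)\le\varphi(w)$ for every
invariant $w$, because $w(G_j)\ge w(\cL_j)$. Now (1) and (2) follow from (N1).

For (3), take a prime divisor over $X'$ whose centre has codimension $\ge2$. If its centre
on $Y$ lies in $\Sigma$, then its log discrepancy is $\ge\alpha$ by (N1). Otherwise $g$ is
an isomorphism at the generic point of the centre, which has some codimension $n\ge2$. At
most $n$ of the $G_j$ pass through this point, and their multiplicities add up to at most
$n/2$. So the log discrepancy is at least $n-n/2\ge1$.
\end{proof}

\begin{exa}\label{product}
Take $L=0$, $\sigma=\R_{\ge0}^r$ and $\psi(\nu)=(1-b)\sum\nu_j$, where $b\in[0,1]$. Then
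$X'=X\times\A^r$, and $B^\psi$ is $\pi^*B$ plus $b$ times the coordinate hyperplanes. If
$(X,B)$ is lc, then
\[
\mld\big(W\times\{0\},X',B^\psi\big)=\mld(W,X,B)+r(1-b).
\]
The minimum is attained at $(v,(1,\dots,1))$, where $v$ computes $\mld(W,X,B)$. By (N3),
\[
\cM_d(\Gamma)+r(1-b)\subseteq\cM_{d+r}(\Gamma\cup\{b,1\}).
\]
\end{exa}

The next proof is modelled on the classical passage from $f$ to $f+y^m$, which adds $1/m$
to a small lc threshold \cite[8.21]{Ko97}. A different auxiliary variety depending on a
large exponent is used for inversion of adjunction in \cite{GNS}.

\begin{proof}[Proof of Proposition~\ref{lowering}]
Apply Construction~\ref{bundle} to the boundary $B-cD$, with
\[
r=2,\qquad\rho_1=(m,1),\quad\rho_2=(0,1),\qquad L=(D,0),\qquad\psi(k,e)=k/m .
\]
The general fibre of $\pi$ is the surface $yy'=z^m$. The invariant valuations are the
$w=(v,(k,e))$ with
\[
k\in v(D)+\Z,\qquad e\in\Z,\qquad0\le k\le me .
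\]
Since $\psi(\rho_1)=1$ and $\psi(\rho_2)=0$, we have $(B-cD)^\psi=\pi^*(B-cD)+Z_2$. Since
$\dv\chi^{(1,0)}=mZ_1-\pi^*D$, the divisors $mZ_1$ and $\pi^*D$ span an invariant system
$\cL$, and $w(\cL)=\min\{k,v(D)\}$. For a general $G\in\cL$ put
\[
\Delta=\pi^*(B-cD)+Z_2+cG .
\]
Then $\Delta\in\Gamma_f$. The function of Lemma~\ref{general} is
\[
\varphi(w)=a(v,X,B)+c\max\{v(D)-k,0\}+\frac km .
\]
As $c\ge1/m$, we get
\[
\varphi(w)\ge a(v,X,B)+\frac{v(D)}m=a\big(v,X,B-\tfrac1mD\big)\ge0 .
\]
For every $v$, the first inequality is an equality when $k=v(D)$ and $e$ is any integer
$\ge k/m$. The centre of $w$ lies in $\pi^{-1}(W)$ exactly when the centre of $v$ lies in
$W$. By Lemma~\ref{general}, the pair $(X',\Delta)$ is lc and
\[
\mld\big(\pi^{-1}(W),X',\Delta\big)=\mld\big(W,X,B-\tfrac1mD\big).\qedhere
\]
\end{proof}

\begin{warn}
Along the transversal $A_{m-1}$ singularity, $K_{X'}+Z_2$ has Cartier index $m$, even when
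$X$ is smooth. So the finiteness theorems for a fixed germ \cite{K14} or for bounded index
\cite{Na} do not apply to the pairs $(X',\Delta)$ as $m$ varies.
\end{warn}

\section{Passage to canonical singularities}

We first turn mld's into thresholds. The difficulty is that a pair whose mld along $W$ is
slightly less than $a$ is not $a$-lc, and it can be much worse away from $W$. We raise all
small log discrepancies by at least $1$, and then cancel this increase over $W$ only.

\begin{prop}\label{converse}
Let $0<a\le1$. Let $\Gamma_f\subset[0,1]$ be finite, and let $b_1,\dots,b_s$ be the positive
elements of $\Gamma_f\cup\{1\}$. Suppose that $\mu\in\cM_d(\Gamma_f)$ and $\mu<a$. Then there
are a pair $(X',\Delta)$ and a $\Q$-Cartier divisor $M\ge0$ such that:

{\rm(1)} $\dim X'=d+2s+2$, $\Delta\in\{b_1/2,\dots,b_s/2\}$ and $M\in\{1/2\}$;

{\rm(2)} $\ldis(X',\Delta)\ge1$; and

{\rm(3)} the $a$-lc threshold of $M$ in codimension $\ge2$ lies in $[1-(a-\mu),1)$.
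\end{prop}

\begin{proof}
Write $\mu=\mld(W,X,B)$ as in (N3), with $W=\{h_1=\dots=h_p=0\}$. In particular $(X,0)$ is
klt. Write $B=\sum_{j=1}^sb_jD_j$, where the $D_j$ are reduced, possibly zero. Let $D_0=K_X$.

Step 1. \emph{The pair.} Apply Construction~\ref{bundle} to the zero boundary, with
$\sigma=\R_{\ge0}^{2s+2}$,
\[
L=(D_0,-D_0,D_1,-D_1,\dots,D_s,-D_s),
\]
and $\psi$ the sum of the coordinates. Then $0^\psi=0$. An invariant valuation $w$ consists of
$v$ and nonnegative numbers $k_j\in v(D_j)+\Z$ and $k_j'\in-v(D_j)+\Z$, $0\le j\le s$. The
function $z=\chi^{(1,\dots,1)}$ is regular on $X'$, and
\[
e:=w(z)=\sum_{j=0}^s(k_j+k_j')=\psi(\nu)
\]
is a nonnegative integer.

For $j\ge1$, the divisor $\pi^*D_j$ and the coordinate divisor corresponding to $k_j$ span an
invariant system $\cL_j$. Take two general members $G_j,G_j'$ of it, and put
$\Delta=\sum_{j\ge1}\frac{b_j}2(G_j+G_j')$. The function of Lemma~\ref{general} is
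\begin{equation}\label{phi0}
\varphi_0(w)=a(v,X,0)+e-\sum_{j=1}^sb_j\min\{k_j,v(D_j)\}\ \ge\ a(v,X,B)+e .
\end{equation}
If $e\ge1$, then $\varphi_0(w)\ge1$. If $e=0$ and $w\ne0$, then all $k_j$ vanish, $v\neq0$ and
$v(K_X)\in\Z$. In this case $\varphi_0(w)=a(v,X,0)$ is positive, and it is an integer by
\eqref{congruence}. So $\varphi_0(w)\ge1$ for all $w\ne0$, and (2) follows from
Lemma~\ref{general}(3).

Step 2. \emph{The divisor.} Let $v_0$ compute $\mu$. Extend it to an invariant valuation $w_0$
with $k_j=v_0(D_j)$ for $j\ge1$, and with any admissible values of the other coordinates. Put
$e_0=w_0(z)$. Then $\varphi_0(w_0)=\mu+e_0$. Since $\mu<1$, Step~1 gives $e_0\ge1$. So the centre
of $w_0$ has codimension $\ge2$.

The divisors of the functions $z,h_1^{e_0},\dots,h_p^{e_0}$ span an invariant system
$\mathcal H$. Let $M$ be half the sum of two general members of $\mathcal H$. This gives (1). For
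$t\in[0,1]$, the function attached to $\Delta+tM$ is
\[
\varphi_t(w)=\varphi_0(w)-t\,w(\mathcal H).
\]

Step 3. \emph{The threshold.} Let $w\neq0$. If $e=0$, or if the centre of $v$ is not in $W$, then
$w(\mathcal H)=0$ and $\varphi_t(w)\ge1$. In the remaining case $w(\mathcal H)\le e$, and
\eqref{phi0} gives
\[
\varphi_t(w)\ge\mu+(1-t)e\ge\mu+1-t .
\]
By Lemma~\ref{general}(3), $\ldis(X',\Delta+tM)\ge a$ for $0\le t\le1-(a-\mu)$. On the other hand
$w_0(\mathcal H)=e_0$, because $v_0(h_l)\ge1$ for all $l$. Hence
\[
a(w_0,X',\Delta+tM)\le\mu+(1-t)e_0 ,
\]
which is less than $a$ for $t<1$ close to $1$. This proves (3).
\end{proof}

Without a boundary the same construction gives an equality.

\begin{cor}\label{mld-ct}
Every mld in $(0,1)$ of a klt variety of dimension $d$ is the canonical threshold of a reduced
Cartier divisor on a canonical variety of dimension $d+2$.
\end{cor}

\begin{proof}
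Here $B=0$ on the model in (N3). Repeat the proof above with $a=1$, $L=(K_X,-K_X)$ and $\Delta=0$.
Since $\mu\notin\Z$, we have $v_0(K_X)\notin\Z$, and we can choose $e_0=1$. Take for $M$ a single
general member of $\mathcal H$; Lemma~\ref{general}(3) still applies. The two estimates of Step~3
show that the threshold is $\mu$.
\end{proof}

\begin{exa}
The surface singularity $\frac13(1,1)$ has mld $2/3$. The corresponding fourfold is
$\frac13(1,1,1,2)$. Its valuation with weights $\frac13(1,1,1,2)$ has log discrepancy $5/3$ and
takes the value $1$ on $M$. The canonical threshold is $2/3$.
\end{exa}

Next we remove rational boundaries.

\begin{prop}\label{noboundary}
For every $d$ and every finite set $\Gamma_f\subset[0,1]\cap\Q$ there is $d'$ with the following
property. For each $\mu\in\cM_d(\Gamma_f)$ and each $\eta>0$, some $\Q$-factorial canonical variety
of dimension $d'$ has an mld in $[\mu+1,\mu+1+\eta)$.
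\end{prop}

\begin{proof}
Write the elements of $\Gamma_f\cap(0,1)$ as $b_j=1-p_j/q$, $1\le j\le s$, with integers
$0<p_j<q$. We will take $d'=d+\sum p_j+2$.

Step 1. \emph{Passage to a klt pair.} Represent $\mu$ by a dlt pair as in (N3), and replace the
multiplicity $1$ by $1-1/m$. The resulting pair $(X,B)$ is klt, and
\[
B=B_0+\sum_{j=1}^sb_jD_j,\qquad B_0=\Big(1-\frac1m\Big)D_0 ,
\]
with reduced divisors $D_j$, possibly zero. By (N1), $\mu':=\mld(W,X,B)$ lies in $[\mu,\mu+\eta)$
for $m\gg0$.

Step 2. \emph{Passage to standard multiplicities.} Apply Construction~\ref{bundle} to $B_0$. Take
$r=\sum p_j$ and $\sigma=\R_{\ge0}^r$. Let $L$ consist of $p_j$ copies of $D_j$ for each $j\ge1$,
and let $\psi$ be $1/q$ times the sum of the coordinates. Denote the variety by $X_1$, the
coordinates of $\nu$ by $k_{j,l}$, and the coordinate divisors by $Z_{j,l}$. The divisors
$\pi^*D_j,Z_{j,1},\dots,Z_{j,p_j}$ span an invariant system. Take two general members $G_j,G_j'$
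of it, and put
\[
B_1=\pi^*B_0+\Big(1-\frac1q\Big)\sum_{j,l}Z_{j,l}+\frac12\sum_j(G_j+G_j') .
\]
With $\kappa_j=\min\{v(D_j),k_{j,1},\dots,k_{j,p_j}\}$, the function of Lemma~\ref{general}
satisfies
\begin{align*}
\varphi(w)&=a(v,X,B_0)+\sum_j\Big(\frac1q\sum_lk_{j,l}-\kappa_j\Big)\\
&\ge a(v,X,B_0)-\sum_jb_j\kappa_j\ \ge\ a(v,X,B).
\end{align*}
Equality holds when $k_{j,l}=v(D_j)$ for all $j,l$. If $v=0$ and $w\ne0$, then
$\varphi(w)=\frac1q\sum k_{j,l}>0$. Hence $(X_1,B_1)$ is klt, and $\mld(W_1,X_1,B_1)=\mu'$ for
$W_1=\pi^{-1}(W)$. Every prime divisor $E\subset X_1$ has multiplicity $1-1/m_E$ in $B_1$ for some
integer $m_E\ge1$. (If $s=0$, this step changes nothing.)

Step 3. \emph{Removal of the boundary.} Apply Construction~\ref{bundle} to $(X_1,B_1)$, with
\[
\rho_1=(2,1),\quad\rho_2=(0,1),\qquad L=(K_{X_1}+B_1,0),\qquad\psi(k,e)=e .
\]
Denote the result by $\pi_2\colon X_2\to X_1$. Here $q_E=m_E$ for all $E$, and
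$\psi(\rho_1)=\psi(\rho_2)=1$. Thus $B_1^\psi=0$. The invariant valuations are the $w=(v,(k,e))$
with $k\in v(K_{X_1}+B_1)+\Z$, $e\in\Z$ and $0\le k\le2e$, and
\[
a(w,X_2,0)=a(v,X_1,B_1)+e .
\]
If $e=0$, then $k=0$, so $a(v,X_1,B_1)$ is an integer by \eqref{congruence}. It is positive when
$v\ne0$. Hence $a(w,X_2,0)\ge1$ for all invariant $w\ne0$, and $X_2$ is canonical by
Lemma~\ref{general}(3).

Let $W_2=\pi_2^{-1}(W_1)\cap Z_1\cap Z_2$. The centre of $w$ lies in $W_2$ if and only if the centre
of $v$ lies in $W_1$ and $0<k<2e$. This forces $e\ge1$. The value $e=1$ is possible for every $v$,
because each coset of $\Z$ meets the interval $(0,2)$. By Lemma~\ref{general}(2),
$\mld(W_2,X_2,0)=\mu'+1$. By (N2), this is the mld at a point of $X_2$.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Statement (ii) follows from Theorem~\ref{dcc}. By (N2) it then holds in all dimensions $\le d$, and
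(i) follows from Proposition~\ref{thresholds}.

(a)$\Rightarrow$(b). Suppose that a strictly increasing sequence in $\cM_d(\Gamma)$ has limit
$a'\le a$, where $\Gamma$ is a dcc set. Put $r=\lceil a\rceil$, and choose $b\in[0,1]$ with
$r(1-b)=a-a'$. By Example~\ref{product}, $a$ is a limit from below of
$\cM_{d+r}(\Gamma\cup\{b,1\})$. This contradicts (ii).

(b)$\Rightarrow$(c). Use Proposition~\ref{thresholds} for $a'>0$, and \cite[Theorem~1.1]{HMX} for
$a'=0$.

Statements (d) and (e) are special cases of (c). To finish, suppose that (a) fails. Then for some
$d$ and some finite $\Gamma_f$ there are $\mu_i\in\cM_d(\Gamma_f)$ with $a-1<\mu_i<a$ and
$\mu_i\to a$. We show that (d) fails, and that (e) fails if $a\le1$.

Write $\mu_i=\mld(W_i,X_i,B_i)$ as in (N3), and let $P_i$ be the generic point of the centre of a
divisor computing it. On $X_i\times\A^1$ put $M_i=X_i\times\{0\}$. By Example~\ref{product}, for
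$t\in[0,1]$,
\[
\mld\big((P_i,0),\,X_i\times\A^1,\,B_i\times\A^1+tM_i\big)=\mu_i+1-t .
\]
So the $a$-lc threshold of $M_i$ at $(P_i,0)$ is $1-(a-\mu_i)$. These numbers tend to $1$ from
below, and (d) fails.

If $a\le1$, Proposition~\ref{converse} gives $a$-lc thresholds in codimension $\ge2$ which lie in
$[1-(a-\mu_i),1)$. The dimension and the finite sets of multiplicities do not depend on $i$. These
thresholds also tend to $1$ from below, and (e) fails.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add}]
Suppose that $a$ is a limit from below of $\cM_d(\Gamma)$. By Theorem~\ref{dcc}, there are a finite
set $\Gamma_f\subset\Q$ and numbers $\mu_i\in\cM_{d+2}(\Gamma_f)$ with $\mu_i<a$ and $\mu_i\to a$.
Apply Proposition~\ref{noboundary} with $\eta=a-\mu_i$. We obtain $\Q$-factorial canonical varieties
of a fixed dimension with mld's in $[\mu_i+1,a+1)$. This contradicts the hypothesis.
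\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} K.~Altmann, J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions},
Math. Ann. 334 (2006), 557--607.

\bibitem{B07} C.~Birkar, \emph{Ascending chain condition for log canonical thresholds and
termination of log flips}, Duke Math. J. 136 (2007), 173--180.

\bibitem{BAB} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties},
Ann. of Math. 193 (2021), 347--405.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for
varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{BS} C.~Birkar, V.V.~Shokurov, \emph{Mld's vs thresholds and flips}, J. Reine Angew. Math.
638 (2010), 209--234; arXiv:math/0609539.

\bibitem{CL} W.~Chen, K.-H.S.~Lin, \emph{On the ACC for minimal log discrepancies for bounded
generalized sub-pairs}, arXiv:2609.20515.

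\bibitem{GNS} Y.~Gongyo, Y.~Nakamura, K.~Shibata, \emph{Lower semi-continuity of minimal log
discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem{HMX} C.~Hacon, J.~McKernan, C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math.
180 (2014), 523--571.

\bibitem{HLQ} J.~Han, J.~Liu, L.~Qi, \emph{ACC for local volumes}, arXiv:2408.15090.

\bibitem{HLS} J.~Han, J.~Liu, V.V.~Shokurov, \emph{ACC for minimal log discrepancies of exceptional
singularities}, arXiv:1903.04338.

\bibitem{Ha} K.~Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries},
arXiv:2609.33679.

\bibitem{K14} M.~Kawakita, \emph{Discreteness of log discrepancies over log canonical triples on a
fixed pair}, J. Algebraic Geom. 23 (2014), 765--774.

\bibitem{K18} M.~Kawakita, \emph{On equivalent conjectures for minimal log discrepancies on smooth
threefolds}, arXiv:1803.02539.

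\bibitem{K23} M.~Kawakita, \emph{Minimal log discrepancies on smooth threefolds}, arXiv:2312.13599.

\bibitem{Ko97} J.~Koll\'ar, \emph{Singularities of pairs}, in: Algebraic geometry, Santa Cruz 1995,
Proc. Sympos. Pure Math. 62, Part 1 (1997), 221--287.

\bibitem{Ko13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in
Math. 200, 2013.

\bibitem{K+} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds},
Ast\'erisque 211 (1992).

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge
Tracts in Math. 134, 1998.

\bibitem{La} A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded},
arXiv:2611.30971.

\bibitem{LS} A.~Liendo, H.~S\"uss, \emph{Normal singularities with torus actions}, Tohoku Math. J.
65 (2013), 105--130.

\bibitem{Liu} J.~Liu, \emph{Toward the equivalence of the ACC for $a$-log canonical thresholds and
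the ACC for minimal log discrepancies}, arXiv:1809.04839.

\bibitem{Na} Y.~Nakamura, \emph{On semi-continuity problems for minimal log discrepancies}, J. Reine
Angew. Math. 711 (2016), 167--187.

\bibitem{OA} OpenAI, \emph{Termination for projective log canonical fourfolds with rational
boundary}, preprint (2026), github.com/openai/math.

\bibitem{PS} L.~Petersen, H.~S\"uss, \emph{Torus invariant divisors}, Israel J. Math. 182 (2011),
481--504.

\bibitem{Sh} V.V.~Shokurov, \emph{Letters of a bi-rationalist V. Mld's and termination of log flips},
Proc. Steklov Inst. Math. 246 (2004), 315--336.

\end{thebibliography}

\end{document}
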